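\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{The Tate-Shafarevich group and the zeros of a newform modulo $p$}
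\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$, with Mordell-Weil rank $g_{E/\Q}$ and Tate-Shafarevich group $\sha(E/\Q)$. For a prime $p$, put
$$
s_{E/\Q,p}=g_{E/\Q}+\dim_{\F_p}\sha(E/\Q)[p].
$$
No curve of rank at least $2$ is known to have finite $\sha(E/\Q)$, and for such curves the vanishing of the $p$-primary part $\sha(E/\Q)(p)$ has to be proved one prime at a time. Coates, Liang and Sujatha \cite{CLS1,CLS2} did this for six curves with complex multiplication, at almost all ordinary $p<30{,}000$, using the divisibility by $p$ of a Hecke $L$-value. Stein and Wuthrich \cite{SW} treated curves without complex multiplication, and recently Banwait \cite{Ba} and Chang and Xiao \cite{CX} have dealt with further cases in the range of \cite{CLS2}. These methods rest on the main conjectures of Iwasawa theory, or on Kato's half of them. They use polynomials of degree about $p$, or sums of about $p^2$ modular symbols. We know of no earlier method needing fewer than $p$ operations.

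In this paper we bound $s_{E/\Q,p}$ by a quantity of another kind, which is defined by geometry in characteristic $p$. The bound holds in every rank, at ordinary and supersingular primes, with or without complex multiplication. It can be evaluated in about $\sqrt p$ steps.

\medskip

We call a prime $p\geq 7$ of good reduction \emph{admissible} if
\begin{itemize}
\item[(a)] $p$ does not divide $\#E(\F_p)$;
\item[(b)] $p$ does not divide the valuation of the minimal discriminant of $E$ at any prime of multiplicative reduction;
\item[(c)] either $E$ has complex multiplication, or $\Gal(\Q(E[p])/\Q)=GL_2(\F_p)$.
\end{itemize}
Conditions (b) and (c) hold for all large $p$, the latter by Serre's theorem. Condition (a) fails only on a set of density zero. It holds at every supersingular $p\geq7$, and at every good $p\geq 7$ for the curves $y^2=x^3-Dx$ of \cite{CLS2}.

Choose an imaginary quadratic field $K$ in which $p$ \emph{ramifies}, in which all primes dividing $N$ split, and whose class number $h$ is prime to $p$. Such a field exists for all large $p$ (see \S4). Fix an ideal $\fN$ with $\cO_K/\fN\simeq\Z/N\Z$. Let $A_0$ be an elliptic curve over $k=\overline{\F}_p$ with an action of $\cO_K$; it is supersingular. Let $\cA$ be its universal deformation over $k[[t]]$. If $\fa$ is an integral ideal prime to $p$, the \'etale subgroup $A_0[\fa]$ lifts uniquely to a subgroup $\cA[\fa]$ of $\cA$. For $\fa$ prime to $pN$, we thus obtain a point
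$$
x_\fa=\left(\cA/\cA[\fa],\ \cA[\fa\fN]/\cA[\fa]\right)\in X_0(N)(k[[t]]).
$$
Let $\cB$ be a set of such ideals, one from each ideal class, chosen so that each $\fa^h$ has a generator in $\Z+p\cO_K$. Let $\pi:X_0(N)\to E$ be a modular parametrization sending $\infty$ to $0$, and let $\omega$ be the N\'eron differential, so that $\pi^*\omega$ is a multiple of the newform attached to $E$. Define $F(t)\in k[[t]]$ by
\begin{equation}\label{F}
F(t)\,dt=\sum_{\fa\in\cB}x_\fa^*\pi^*\omega .
\end{equation}

\begin{thm}\label{main}
Let $p$ be admissible, and let $\lambda$ be the order of vanishing of $F(t)$ at $t=0$. If $\lambda<p$, then $(-1)^\lambda$ is the root number of $E$, and
\begin{equation}\label{ineq}
s_{E/\Q,p}\leq\lambda .
\end{equation}
In particular, suppose that $E(\Q)$ contains $g<p$ independent points, and that the coefficient of $t^g$ in $F(t)$ is not zero. Then $g_{E/\Q}=g$ and $\sha(E/\Q)(p)=0$.
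\end{thm}

\noindent When $h=1$ the sum \eqref{F} has a single term, and the theorem becomes a statement about the map $\pi$ itself.

\begin{cor}\label{one}
Let $p\in\{7,11,19,43,67,163\}$ be admissible, and suppose that all primes dividing $N$ split in $\Q(\sqrt{-p})$. Let $A_0$ be the curve $y^2=x^3-x$ over $\F_p$, with $\sqrt{-p}$ acting as Frobenius. Then the ramification index of $\pi$ modulo $p$ at the point $(A_0,A_0[\fN])$ is at least $\min(s_{E/\Q,p}+1,\,p)$.
\end{cor}

\noindent Mazur and Swinnerton-Dyer \cite{MSD} bounded the analytic rank of $E$ by the number of critical points of $\pi$ on the imaginary axis. The corollary is a $p$-adic counterpart for the Selmer rank, with a single residue disc in place of the imaginary axis. For large $p$, the merit of \eqref{F} is that it has only about $\sqrt p$ terms.

\begin{thm}\label{alg}
Fix $E$. There is a probabilistic algorithm which, given a sufficiently large admissible prime $p$ and an integer $m$ with $1\leq m<p$, finds $K$ and $A_0$ as above and computes $F(t)$ modulo $t^{m+1}$. Its output is always correct. Under the generalized Riemann hypothesis, its expected number of bit operations is
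$$
O_E\left(p^{1/2}(m\log p)^{c}\right),
$$
where $c$ is an absolute constant.
\end{thm}

\noindent Taking $m=g$, we obtain a test for the vanishing of $\sha(E/\Q)(p)$ whose cost is $p^{1/2+o(1)}$, and whose success is an unconditional proof.

\medskip

These results fall short of the finiteness of $\sha(E/\Q)$, and they give no bound for $\lambda$ as $p$ varies. Like the criterion of \cite{CLS1}, ours is only a sufficient one. Equality in \eqref{ineq} does occur, for example for $y^2+y=x^3-x$ with $p=7$ or $11$ and $K=\Q(\sqrt{-p})$, since this curve has rank $1$ and a parametrization of degree $2$. We expect equality to be the rule in every rank, and that a failure can be repaired by changing $K$. We have not proved this, and we have not implemented the algorithm.

\medskip

The proof of Theorem \ref{main} has two parts. In \S2 we show that $\lambda$ bounds the divisibility of a Heegner point of conductor $p$ by the augmentation ideal. This uses Gross's quasi-canonical liftings \cite{G1}, and Fontaine's device \cite{Fo} of pulling back a differential along an integral point. In \S3 we show that a large Selmer group forces such divisibility. That principle is due to Darmon \cite{Da}, and our argument adapts the induction of Kolyvagin \cite{Ko}; for its Iwasawa-theoretic form see \cite{Ho}. Primes which ramify in $K$ have recently been studied in Iwasawa theory in \cite{BKNO,LN}, and expansions of modular forms at supersingular CM points are the subject of \cite{Kr}. The gain in speed comes from the choice of $K$. Reaching a wildly ramified extension of degree $p$ requires a trace over a group of order prime to $p$. This group has order at least a constant times $p$ in the cyclotomic case, and also when $p$ is unramified in $K$. When $p$ ramifies, it is just the class group.

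\section{Divisibility of a Heegner point at a ramified prime}

We keep the notation of the Introduction, and assume from now on that $p$ is admissible. Write $K[n]$ for the ring class field of conductor $n$, $\fp$ for the prime of $K$ above $p$, and $\cO_p=\Z+p\cO_K$. Since $\cO_K^\times=\{\pm1\}$, the group $\Gal(K[p]/K)\simeq\Pic(\cO_p)$ has order $ph$. It is the product of the inertia group at $\fp$, of order $p$, and a subgroup $\cC$ of order $h$. The condition imposed on $\cB$ says exactly that $\cB$ represents the elements of $\cC$.

Let $L$ be the fixed field of $\cC$. Then $L/\Q$ is dihedral of degree $2p$ and totally ramified at $p$. Let $\fP$ be its prime above $p$, $\gamma$ a generator of $G=\Gal(L/K)$, and $\tau$ complex conjugation. Put $T=\gamma-\gamma^{-1}$, so that
\begin{equation}\label{T}
\F_p[G]=\F_p[T]/(T^p),\qquad \tau T=-T\tau .
\end{equation}
Let $\epsilon$ be the negative of the root number of $E$. Let $\Q_p^{nr}$ be the completion of the maximal unramified extension of $\Q_p$. We fix an embedding of $\overline\Q$ in its algebraic closure, and put $\cK=K\Q_p^{nr}$ and $\cL=L\Q_p^{nr}$. Thus $K[p]\subset\cL$ and $\Gal(\cL/\Q_p^{nr})=\Gal(L/\Q)$.

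The first lemma is a case of the theory of \cite{G1}.

\begin{lem}\label{lift}
The curve $A_0$, with its action of $\cO_p$, lifts to an elliptic curve $A_1$ over $\cO_\cL$ with $\End(A_1)=\cO_p$. The homomorphism which classifies the deformation $A_1$ modulo $p$ induces an isomorphism
\begin{equation}\label{iso}
k[[t]]/(t^{2p})\simeq\cO_\cL/p\cO_\cL .
\end{equation}
\end{lem}

\begin{proof}
Normalize the valuation $v$ by $v(p)=1$. Write $A_0=B_0^{(p)}$, and let $B$ be the canonical lifting to $\cO_\cK$ of $B_0$ with its action of $\cO_K$. The formal group of $B$ is a Lubin-Tate group for $K_\fp$. Hence the non-zero points of $B[\fp]$ have valuation $1/(2(p-1))$, and the points of $B[p]$ outside $B[\fp]$ have valuation $1/(2p(p-1))$. Let $C\neq B[\fp]$ be a subgroup of order $p$. Its stabilizer in $\cO_{K_\fp}^\times$ is $(\cO_p\otimes\Z_p)^\times$, so $C$ is defined over $\cL$. The curve $A_1=B/C$ has endomorphism ring $\cO_p$. The isogeny $B\to A_1$ reduces to the Frobenius map of $B_0$, so $A_1$ lifts $A_0$ with its action of $\cO_p$.

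The valuation of the image in $A_1$ of a point of $B[p]$ is the sum of the valuations of the points in its coset modulo $C$. Each non-trivial coset contains one point of $B[\fp]$. So $A_1[p]$ has points of valuation
$$
\frac1{2(p-1)}+\frac1{2p}=\frac{1-1/(2p)}{p-1}.
$$
This exceeds $1/(p^2-1)$. By the Newton polygon of multiplication by $p$, it must therefore equal $(1-v(H))/(p-1)$, where $H$ is the Hasse invariant of $A_1$. Thus $v(H)=1/(2p)$. The Hasse invariant of $\cA$ lies in $tk[[t]]$, and $\cL$ has ramification index $2p$. It follows that $t$ maps to a uniformizer, which gives \eqref{iso}.
\end{proof}

The pair $x=(A_1,A_1[\fN\cap\cO_p])$ is a Heegner point of conductor $p$ on $X_0(N)$, defined over $K[p]$. We put
$$
y=\sum_{\sigma\in\cC}\pi(x)^\sigma\in E(L).
$$
Our goal in this section is the following result.

\begin{thm}\label{local}
If $\lambda<p$, then $T^{p-1-\lambda}y$ does not lie in $pE(L)$, and $\epsilon=(-1)^{\lambda+1}$.
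\end{thm}

We first determine the Galois structure of the local points.

\begin{lem}\label{free}
The group $E(L_\fP)$ has no point of order $p$, and $H^1(G,E(L_\fP))=0$. Moreover $E(L_\fP)/pE(L_\fP)$ is a free $\F_p[G]$-module.
\end{lem}

\begin{proof}
Let $M$ be the group of points of the formal group of $E$ over $L_\fP$. The residue field is $\F_p$, so by (a) the index of $M$ in $E(L_\fP)$ is prime to $p$. As $K_\fp$ has ramification index $2<p-1$, the group $M^G$ has no torsion. As $G$ is a $p$-group, neither has $M$. The logarithm gives $M\otimes\Q\simeq L_\fP$, so the Herbrand quotient of $M$ is $1$. It is therefore enough to show that the norm $M\to M^G$ is surjective. Indeed, $M$ is then cohomologically trivial and torsion free, hence free over $\Z_p[G]$.

If $p$ is ordinary, the cokernel of this norm is $G/(1-u)G$, where $u$ is the unit root of Frobenius \cite{LR}. It vanishes by (a).

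If $p$ is supersingular, the trace of Frobenius is zero. By \cite{Hon}, the formal group of $E$ is then isomorphic over $\Z_p$ to the one with logarithm
$$
\sum_{i\geq0}(-1)^iX^{p^{2i}}/p^i .
$$
For $X\neq0$ in $\fP$, every term with $i\geq1$ has larger valuation than $X$, because $p^{2i}-2pi>1$. Hence the logarithm is a $G$-isomorphism from $M$ onto the maximal ideal $\fP$ of the integers of $L_\fP$. The non-trivial characters of $G$ are wildly ramified, of conductor dividing $p\cO_K=\fp^2$. So their conductor is $\fp^2$, and the different of $L_\fP/K_\fp$ is $\fP^{2(p-1)}$. The trace of $\fP$ is therefore $\fp^{[(2p-1)/p]}=\fp$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\Omega$ be the module of differentials of $\cO_\cL/p\cO_\cL$ over $k$. By \eqref{iso}, it is free over $k[[t]]/(t^{2p})$ with basis $dt$. A point $P$ of $E(\cL)=E(\cO_\cL)$ has a reduction $\bar P$ in $E(\cO_\cL/p\cO_\cL)$, and we set
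$$
\delta(P)=\bar P^*\omega\in\Omega .
$$
Since $\omega$ is translation invariant, $\delta$ is a homomorphism. Since $\omega$ is defined over $\Z_p$, the map $\delta$ commutes with $\Gal(L/\Q)$. It vanishes on $pE(\cL)$, as $p\Omega=0$.

By the theory of complex multiplication, the conjugates of $x$ under $\cC$ are obtained by dividing $A_1$ by the subgroups $A_1[\fa\cap\cO_p]$ for $\fa\in\cB$. These subgroups are \'etale and lift the $A_0[\fa]$. Thus, under \eqref{iso}, the reductions of the conjugates are the points $x_\fa$ modulo $t^{2p}$. As $\pi$ extends to a morphism over $\Z[1/N]$, we conclude that
\begin{equation}\label{key}
\delta(y)=F(t)\,dt\quad\text{in }\Omega .
\end{equation}
This shows, incidentally, that $F(t)$ modulo $t^{2p}$ does not depend on $\cB$.

The group $\Gal(L/\Q)$ acts $k$-linearly on $\Omega$, and we have $\gamma t\equiv t$ and $\tau t\equiv-t$ modulo $t^2$. Hence $\gamma$ acts trivially on $t^i\Omega/t^{i+1}\Omega$, and $\tau$ acts on it by $(-1)^{i+1}$. In particular,
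\begin{equation}\label{raise}
T^i\Omega\subset t^i\Omega\qquad(i\geq0).
\end{equation}
Suppose that $T^{p-1-\lambda}y$ lies in $pE(L)$. By \eqref{T} and Lemma \ref{free}, we can then write $y=T^{\lambda+1}z+pz'$ with $z,z'$ in $E(L_\fP)$. Now \eqref{raise} gives $\delta(y)\in t^{\lambda+1}\Omega$, which contradicts \eqref{key}.

Finally, complex conjugation acts on a Heegner point as the Fricke involution composed with a Galois automorphism over $K$. So $\tau y-\epsilon\gamma^iy$ is a torsion point for some $i$ (see \cite[Proposition 5.3]{G2}). Its order is prime to $p$ by Lemma \ref{free}, so $\tau\delta(y)=\epsilon\gamma^i\delta(y)$. Comparing the two sides in $t^\lambda\Omega/t^{\lambda+1}\Omega$ gives $\epsilon=(-1)^{\lambda+1}$.
\end{proof}

\section{Application to the Selmer group}

We now combine Theorem \ref{local} with Kolyvagin's derived classes. Put $V=E[p]$, and let $S\subset H^1(K,V)$ be the $p$-Selmer group of $E$ over $K$. A superscript $\pm$ denotes an eigenspace for $\tau$, and the eigenvalue of an eigenclass is called its sign. We say that a class is \emph{finite} at a place if its localization there comes from a local point of $E$.

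\begin{lem}\label{image}
The group $\Gal(K(V)/K)$ acts absolutely irreducibly on $V$, and contains a scalar different from $1$. In particular, $E$ has no point of order $p$ over any abelian extension of $K$.
\end{lem}

\begin{proof}
If $\Gal(\Q(V)/\Q)=GL_2(\F_p)$, our group contains $SL_2(\F_p)$. Suppose that $E$ has complex multiplication by a field $K'$. The primes ramified in $K'$ divide $N$, so $K'\neq K$. Since $p\geq7$ is a good prime, $\Gal(K'(V)/K')$ is a full Cartan subgroup. Our group contains all squares in this Cartan subgroup, together with an element exchanging its two eigenlines. This gives both assertions about the group, and the last sentence follows.
\end{proof}

A \emph{Kolyvagin prime} is a prime $\ell\nmid pN$ which is unramified in $K$, and whose Frobenius in $\Gal(K(V)/\Q)$ is conjugate to $\tau$. Such a prime is inert in $K$, and $\ell\cO_K$ splits completely in $K[p]$. Also $p$ divides both $\ell+1$ and the trace of Frobenius $a_\ell$. We use the following form of local duality \cite[Proposition 8.1]{G2}: the spaces $(E(K_\ell)/pE(K_\ell))^\pm$ and $H^1(K_\ell,E)[p]^\pm$ have dimension one, and the Tate pairing between the two spaces of the same sign is non-zero. As the sum of the local pairings of two global classes vanishes, we obtain the next lemma.

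\begin{lem}\label{rec}
Let $s\in S$ and $c\in H^1(K,V)$ have the same sign, and let $\ell$ be a Kolyvagin prime. Suppose that at each place other than $\ell$, either $c$ is finite or $s$ is zero. If $c$ is not finite at $\ell$, then $s$ is zero at $\ell$. \qed
\end{lem}

\begin{lem}\label{cheb}
Let $c_1,c_2\in H^1(K,V)$ be linearly independent eigenclasses. There are infinitely many Kolyvagin primes at which both are non-zero, and infinitely many at which $c_1$ is non-zero and $c_2$ is zero.
\end{lem}

\begin{proof}
This is the argument of \cite[\S9]{G2}. Put $U=K(V)$. The scalar in Lemma \ref{image} shows that $H^1(\Gal(U/K),V)=0$, so $c_1,c_2$ restrict to independent homomorphisms on $\Gal(\overline\Q/U)$. By absolute irreducibility, they cut out an extension $U'/U$ with group $V^2$, and $U'$ is Galois over $\Q$. Let $\sigma\in\Gal(U'/U)$, and let $\ell$ be a large prime with Frobenius $\tau\sigma$ in $\Gal(U'/\Q)$. Then $\ell$ is a Kolyvagin prime. If $\epsilon_i$ is the sign of $c_i$, then $c_i$ is zero at $\ell$ if and only if
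$$
c_i((\tau\sigma)^2)=(1+\epsilon_i\tau)\,c_i(\sigma)
$$
is zero. Both eigenspaces of $\tau$ on $V$ are non-zero, so we can choose $\sigma$ to give either outcome for each $i$. Chebotarev's theorem completes the proof.
\end{proof}

In the rest of this section, $n$ and $n'$ denote square-free products of Kolyvagin primes, and $\nu(n)$ is the number of prime factors of $n$. For each $\ell$, choose a subgroup of $A_1$ of order $\ell$. On dividing the pair $x$ by the sum of these subgroups for $\ell\mid n$ and applying $\pi$, we obtain Heegner points $y_n\in E(K[pn])$. The group $\Gal(K[pn]/K[p])$ is the product of the inertia groups at the primes $\ell\mid n$. Each of these is cyclic of order $\ell+1$, with a generator $\sigma_\ell$ chosen independently of $n$. The trace of $y_{n\ell}$ to $K[pn]$ is $a_\ell y_n$, and $y_{n\ell}$ is congruent to the Frobenius transform of $y_n$ modulo every prime above $\ell$ (see \cite[Proposition 3.7]{G2}). Put
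$$
P_n=\sum_{\sigma\in\cC}\tilde\sigma\prod_{\ell\mid n}\Big(\sum_{i=1}^{\ell}i\sigma_\ell^i\Big)\,y_n ,
$$
where $\tilde\sigma$ is any extension of $\sigma$ to $K[pn]$. The trace relation shows that the class of $P_n$ modulo $pE(K[pn])$ is fixed by $\Gal(K[pn]/L)$. By Lemma \ref{image}, its Kummer class descends uniquely to a class $\kappa_n\in H^1(L,V)$. Note that $\kappa_1$ is the Kummer class of $y$.

\begin{prop}\label{kol}
Let $\xi\in\F_p[G]$. Then:
\begin{itemize}
\item[(i)] $\xi\kappa_n$ is finite at every place not dividing $n$;
\item[(ii)] if $\ell\nmid n$ and $v$ is a place of $L$ above $\ell$, then $\xi\kappa_{n\ell}$ is finite at $v$ if and only if $\xi\kappa_n$ is zero at $v$;
\item[(iii)] if $v\mid n$ and $\xi\kappa_n$ is finite at $v$, then it is zero at $v$;
\item[(iv)] $\tau\kappa_n=\epsilon(-1)^{\nu(n)}\gamma_n\kappa_n$ for some $\gamma_n\in G$.
\end{itemize}
\end{prop}

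\begin{proof}
These are Kolyvagin's relations. Assertions (ii) and (iv) are Propositions 6.2(2) and 5.4 of \cite{G2}, with $K[p]$ in place of the Hilbert class field and $L$ in place of $K$. The proofs there are unchanged. That of (ii) uses only the trace and congruence relations above, and these are preserved when an element of the Galois group ring over $K$ is applied to all the $y_n$.

For (i), the extension $K[pn]/L$ is unramified at any $v\nmid n$. So the image of $\xi\kappa_n$ in $H^1(L_v,E)$ is split by an unramified extension. Such a class is killed by the order of the component group of the N\'eron model at $v$. This order is prime to $p$, by (b) and because $L/\Q$ is unramified at the primes dividing $N$.

For (iii), let $v$ lie above $\ell$. The group generated by $\sigma_\ell$ acts trivially on the residue fields of $K[pn]$ above $\ell$. Hence each reduction of $P_n$ above $\ell$ is a multiple of $\ell(\ell+1)/2$, and so of $p$. The kernel of reduction is a pro-$\ell$ group, so $P_n$ is divisible by $p$ in every completion of $K[pn]$ above $\ell$. Thus $\xi\kappa_n$ is split by a totally ramified extension of $L_v$. If it is also finite at $v$, it is unramified there, and hence zero.
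\end{proof}

Let $\rho(n)$ be the least $j$ with $0\leq j\leq p-1$ and $T^{p-1-j}\kappa_n\neq0$, and put $\rho(n)=\infty$ if $\kappa_n=0$. Whenever $0\leq j\leq\min(\rho(n),p-1)$, we define
$$
c_j(n)=T^{p-1-j}\kappa_n .
$$
This class is killed by $T$. By Lemma \ref{image}, we may therefore regard it as an element of $H^1(L,V)^G=H^1(K,V)$. It is non-zero precisely when $j=\rho(n)$. By \eqref{T} and Proposition \ref{kol}(iv),
\begin{equation}\label{sign}
\tau c_j(n)=\epsilon(-1)^{\nu(n)+j}c_j(n).
\end{equation}
Moreover, as a class over $K$, it is finite at every place $v\nmid n$. Indeed, by Proposition \ref{kol}(i), its image in $H^1(K_v,E)$ is split by a completion of $L$. For $v=\fp$ this image vanishes by Lemma \ref{free}. For $v\neq\fp$ the extension $L/K$ is unramified, and we argue with the component group as before. Finally, Kolyvagin primes split completely in $L/K$, so (ii) and (iii) apply directly to the classes $c_j(n)$ over $K$.

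\begin{prop}\label{bound}
Assume that $\kappa_1\neq0$. Let $w$ be the minimum of $\rho(n)+\nu(n)$ over all $n$, and put $\theta=\epsilon(-1)^w$. Then
$$
\dim S^{-\theta}\leq w,\qquad \dim S^{\theta}\leq w+1 .
$$
\end{prop}

\begin{proof}
Among those $n$ which attain the minimum, choose one for which $j=\rho(n)$ is least. This choice ensures that
\begin{equation}\label{min1}
\rho(n')\geq j\quad\text{if }\nu(n')=\nu(n)+1,
\end{equation}
\begin{equation}\label{min2}
\rho(n')\geq j-1\quad\text{if }\nu(n')=\nu(n)+2 .
\end{equation}
The class $c=c_j(n)$ is non-zero, and has sign $\theta$ by \eqref{sign}. Let $S_n$ be the group of classes in $S$ which are zero at all primes dividing $n$. Each such prime imposes at most one condition on each eigenspace, so
$$
\dim S^\pm\leq\dim S_n^\pm+\nu(n)\leq\dim S_n^\pm+w .
$$
It thus suffices to prove that $S_n^{-\theta}=0$ and $S_n^\theta\subset\F_pc$.

Suppose that $s$ is a non-zero element of $S_n^{-\theta}$. By Lemma \ref{cheb}, there is a Kolyvagin prime $\ell\nmid n$ at which $c$ and $s$ are both non-zero. The class $c_j(n\ell)$ is defined, by \eqref{min1}, and has sign $-\theta$. It is finite outside $n\ell$, and it is not finite at $\ell$, by Proposition \ref{kol}(ii). This contradicts Lemma \ref{rec}. Hence $S_n^{-\theta}=0$.

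Suppose next that $s\in S_n^\theta$ is not a multiple of $c$. Choose a Kolyvagin prime $\ell\nmid n$ at which $c$ is non-zero and $s$ is zero. As before, $c'=c_j(n\ell)$ is defined, has sign $-\theta$, and is not finite at $\ell$. In particular $c'\neq0$. Choose a Kolyvagin prime $\ell'\nmid n\ell$ at which $c'$ and $s$ are both non-zero, and put $n'=n\ell\ell'$.

We claim that $\rho(n')\geq j$, and may assume that $j\geq1$. By \eqref{min2}, the class $c_{j-1}(n')$ is defined, and it has sign $-\theta$. For every prime $r$ dividing $n'$, we have $c_{j-1}(n'/r)=0$ by \eqref{min1}. So $c_{j-1}(n')$ is zero at $r$, by Proposition \ref{kol}(ii) and (iii). It therefore lies in $S_n^{-\theta}=0$, which proves the claim.

The class $c_j(n')$ is thus defined. It has sign $\theta$, it is finite outside $n'$, and it is not finite at $\ell'$, by Proposition \ref{kol}(ii). But $s$ is zero at the primes dividing $n\ell$, and is non-zero at $\ell'$. This again contradicts Lemma \ref{rec}.
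\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{local}, we have $\rho(1)\leq\lambda$ and $\epsilon(-1)^\lambda=-1$. The second relation is the assertion about the root number. The first shows that Proposition \ref{bound} applies, with $w\leq\lambda$. If $w<\lambda$, then $\dim S^+\leq w+1\leq\lambda$. If $w=\lambda$, then $\theta=-1$, and $\dim S^+\leq w=\lambda$. Since $p$ is odd, $S^+$ is the $p$-Selmer group of $E$ over $\Q$. Its dimension is $s_{E/\Q,p}$, because $E(\Q)[p]=0$. This proves \eqref{ineq}. In the situation of the last assertion we get $g\leq s_{E/\Q,p}\leq\lambda\leq g$, so that $g_{E/\Q}=g$ and $\sha(E/\Q)[p]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
The field $K=\Q(\sqrt{-p})$ has class number one. Frobenius acts trivially on $A_0[2]$, so all of $\cO_K$ acts on $A_0$. The automorphisms of $A_0$ of order $4$ anticommute with Frobenius, and hence carry $A_0[\fN]$ to the different subgroup $A_0[\overline\fN]$. So the pair $(A_0,A_0[\fN])$ has no automorphisms but $\pm1$, and $t$ is a local parameter on $X_0(N)$ at this point. Take $\cB=\{\cO_K\}$. If the ramification index $e$ is less than $p$, then $\lambda=e-1$, and Theorem \ref{main} gives $e\geq s_{E/\Q,p}+1$.
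\end{proof}

\section{Computation of $F(t)$}

We now prove Theorem \ref{alg}. Implied constants depend only on $E$. We call an operation \emph{fast} if its expected cost is $O((m\log p)^c)$ for some absolute constant $c$. We assume the generalized Riemann hypothesis in all estimates of cost, but nowhere else. Class group actions on supersingular curves, of the kind used here, are familiar in isogeny-based cryptography (see \cite{DG,CS}). The additional task is to carry a deformation along.

\medskip

Let $q$ be the least prime with $pq\equiv-1 \bmod 4N$. It depends only on $p$ modulo $4N$, so $q=O(1)$. Put $d=pq$ and $K=\Q(\sqrt{-d})$. For large $p$ we have $q\neq p$, and the discriminant of $K$ is $-d\equiv1\bmod4N$. So $p$ ramifies, every prime dividing $N$ splits, and we may take $\fN=(N,(1+\sqrt{-d})/2)$. Also $h=O(p^{1/2}\log p)$, so $h<p$. Thus $K$ has the properties required in the Introduction. We list the reduced forms of discriminant $-d$, and so determine $h$, by solving $b^2\equiv-d\bmod4a$ for each $a\leq\sqrt{d/3}$. With a sieve to factor the integers $a$, this takes $O(p^{1/2})$ fast operations.

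\begin{lem}\label{find}
A supersingular curve $A_0$ over $\F_{p^2}$, with an action of $\cO_K$ and with $j(A_0)\neq0,1728$, can be found in an expected $O(p^{1/2})$ fast operations.
\end{lem}

\begin{proof}
Let $A$ be supersingular. An endomorphism $\mu$ of $A$ of degree $d$ is the composite of the Frobenius map $A\to A^{(p)}$ with an isogeny $\psi:A^{(p)}\to A$ of degree $q$. There are $O(1)$ such $\psi$, and listing them is fast. The trace of $\mu$ is divisible by $p$, and has absolute value at most $2\sqrt{pq}<p$. Hence $\mu^2=-d$. The element $(1+\mu)/2$ is an endomorphism if and only if $\mu$ is trivial on $A[2]$. So $A$ has $O(1)$ actions of $\cO_K$, and finding them all is fast.

Curves with an action of $\cO_K$ exist, by reduction from characteristic zero. The class group acts on them by $A\mapsto A/A[\fa]$. The action is free, because the commutant of $\cO_K$ in $\End(A)$ is $\cO_K$. So, among the roughly $p/12$ supersingular $j$-invariants, the number which serve our purpose is $\gg h$. Littlewood's bound gives $h\gg p^{1/2}/\log\log p$. Constructing one supersingular curve is fast \cite{Br}. A random walk of length $O(\log p)$ in the graph of $2$-isogenies then gives an almost uniformly distributed supersingular $j$-invariant \cite{Pi}. We repeat this until we find a suitable one, which takes $O(p/h)$ trials on average.
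\end{proof}

Let $j_0=j(A_0)$. Since $j_0\neq0,1728$, we may choose $t$ so that $j(\cA)=j_0+t$. We work with a Weierstrass equation for $\cA$ over
$$
R=\F_{p^2}[t]/(t^{m+2}).
$$
The $p^2$-power Frobenius of $A_0$ is $\pm p$. Hence all the subgroups and endomorphisms of the special fibres below are defined over $\F_{p^2}$.

For an ideal $\fa$ prime to $p$, write $\fa^h=(a+b\sqrt{-d})$, and put $\eta(\fa)=b/a\bmod p$. Then $\eta$ is a homomorphism from $\Pic(\cO_p)$ onto $\F_p$, with kernel $\cC$. Let $\fl_1,\dots,\fl_r$ be the split prime ideals, prime to $2Nd$, of norm at most $Y$. We increase $Y$ until they generate the class group and $\eta$ is non-zero on one of them, say $\fl_1$. By Bach's bound \cite{Bach}, this happens for some $Y=O(\log^2p)$. Computing $\eta(\fl_i)$ is fast. One forms $\fl_i^h$ by repeated squaring and reduction, keeping track of the principal factors modulo $p$; this is possible because reduced ideals have norm less than $p$.

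By the \emph{data} of an ideal $\fa$ we mean an equation over $R$ for $\cA/\cA[\fa]$, together with the isogeny $\psi$ of degree $q$ which gives the action of $\sqrt{-d}$ on its special fibre.

\begin{lem}\label{step}
Given the data of $\fa$, it is fast to compute the data of $\fa\fl_i$, and to compute $x_\fa^*\pi^*\omega$ modulo $t^{m+1}$.
\end{lem}

\begin{proof}
Let $A$ be the special fibre, and let $\mu$ be the action of $\sqrt{-d}$ on it. Write $\fl_i=(l,\sqrt{-d}-b)$. Then $A[\fl_i]$ is the kernel of $\mu-b$ on $A[l]$, and we find the corresponding factor of the $l$-th division polynomial in time polynomial in $l$ and $\log p$. The division polynomial is separable, so Hensel's lemma lifts this factor uniquely to $R$. V\'elu's formulae then give the quotient curve over $R$. Let $\varphi$ be the resulting isogeny of special fibres. The new isogeny $\psi'$ is picked out from $O(1)$ candidates by the identity $\psi'\varphi^{(p)}=\varphi\psi$ between isogenies of degree $ql$.

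In the same way, the action of $\mu$ on $A[2N]$ determines $A[\fN]$, and we lift this subgroup to $R$. Over $\Z[1/6N]$, short Weierstrass equations with a cyclic subgroup of order $N$ are parametrized by a scheme of finite type, and $\pi$ defines a morphism from this scheme to $E$. This morphism is given by finitely many formulae which depend only on $E$, and one of them applies to any given point over a local ring. So $O(1)$ operations in $R$ yield $\pi(x_\fa)\in E(R)$. Differentiating its coordinates gives the pull-back of $\omega$ modulo $t^{m+1}$.
\end{proof}

Using reduced forms, we construct a spanning tree for the Cayley graph of the class group with respect to $\fl_1,\dots,\fl_r$, directed away from the trivial class. We attach to each class the product $\fa$ of the ideals along the path leading to it. There is no need to write this product out. By Lemma \ref{step}, $O(h)$ fast operations give $\eta(\fa)$, and $x_\fa^*\pi^*\omega$ modulo $t^{m+1}$, for all $h$ of these ideals.

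These ideals need not lie in the kernel of $\eta$, and it remains to correct them. Write $\fl_1^h=(\alpha)$, so that $\eta((\alpha))=h\eta(\fl_1)\neq0$. Applying Lemma \ref{step} a further $h$ times, we compute $\cA/\cA[\alpha]$ over $R$. The endomorphism $\alpha$ identifies its special fibre with $A_0$, compatibly with the action of $\cO_K$. So this curve is the pull-back of $\cA$ by the automorphism $\phi$ of the formal disc given by
$$
\phi(t)=j(\cA/\cA[\alpha])-j_0 .
$$
Since \'etale subgroups lift uniquely, it follows that
\begin{equation}\label{twist}
x_{\alpha^e\fa}=x_\fa\circ\phi^{e}\qquad(e\geq0),
\end{equation}
where $\phi^e$ is the $e$-th iterate of $\phi$. For each $\fa$ in the tree, let $e(\fa)$ be the solution of $e\,\eta((\alpha))+\eta(\fa)=0$ with $0\leq e<p$. The ideals $\alpha^{e(\fa)}\fa$ form a set $\cB$ of the required kind, and \eqref{twist} gives
$$
F(t)\,dt=\sum_{\fa}\big(\phi^{e(\fa)}\big)^*x_\fa^*\pi^*\omega .
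$$
Each iterate is found with $O(\log p)$ compositions of polynomials modulo $t^{m+2}$, so the computation of each term modulo $t^{m+1}$ is fast. As $h=O(p^{1/2}\log p)$, Theorem \ref{alg} follows. \qed

\medskip

We end with a practical remark. If $g<p$ independent points of $E(\Q)$ are known, Theorem \ref{main} shows that the coefficients of $1,t,\dots,t^{g-1}$ in this sum of $h$ terms must all cancel. Any computation of the coefficient of $t^g$ therefore comes with its own check.

\end{document}
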